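\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\fc}{{\mathfrak c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
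\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Approximate continuity for 2D hydrodynamical systems]
{Stochastic 2D hydrodynamical systems:\\ approximate continuity and Wong--Zakai approximation with infinitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conditional form of the Stroock--Varadhan support theorem for a class of stochastic evolution equations which contains the 2D Navier--Stokes equations. If the Wiener process, whose covariance is any trace class operator, is conditioned to stay in a shrinking tube around a Cameron--Martin path, then the solution converges in the energy norm to the controlled trajectory. The diffusion coefficient is Lipschitz in an operator norm and once G\^ateaux differentiable. The Lipschitz condition holds if the Lipschitz constants of the components are summable, and the theorem can fail if they are only $p$-summable for every $p>1$. The same argument gives a Wong--Zakai theorem in which all modes are kept and each has its own mesh.
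\end{abstract}

\maketitle

\section{Introduction}\label{s1}
The purpose of this paper is to strengthen the support theorem of I.~Chueshov and A.~Millet \cite{CM11} for the equation
\begin{equation}\label{U}
dU+[AU+B(U,U)+R(U)]\,dt=\Xi(U)\,dW,\qquad U(0)=\xi,
\end{equation}
where $W$ is a Wiener process in a Hilbert space $H$. This model was introduced in \cite{CM10}. It includes the 2D Navier--Stokes, MHD and Boussinesq equations, as well as shell models of turbulence. Let $v_\phi$ be the solution of the deterministic equation in which $\dot W$ is replaced by a control $\phi$ and the Stratonovich correction is made. It is shown in \cite{CM11} that the support of the law of $U$ in the energy space $X$ is the closure of the set of the paths $v_\phi$.

Thus $U$ is close to $v_\phi$ with positive probability. In finite dimension D.~W.~Stroock and S.~R.~S.~Varadhan \cite{SV} proved a stronger assertion, which also identifies noise paths that produce this event (see also \cite[Chap.~VI]{IW}). For \eqref{U} it reads
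\begin{equation}\label{AC}
\lim_{\de\to0}\PP\Big(\|U-v_\phi\|_X\ge\la\ \Big|\ \sup_{t\le T}\Big|W(t)-\int_0^t\phi(s)\,ds\Big|\le\de\Big)=0,\qquad\la>0,
\end{equation}
and is called approximate continuity of the solution map. For finite dimensional noise and smooth coefficients, conditional limits of this type were developed by G.~Ben Arous, M.~Gradinaru and M.~Ledoux \cite{BGL}, T.~Lyons and O.~Zeitouni \cite{LZ}, and P.~Friz, T.~Lyons and D.~Stroock \cite{FLS}. H.~Sugita \cite{Su} showed that, already for L\'evy's area, the limit depends on the norm which defines the tube.

In infinite dimension, S.~Aida \cite{Ai} extended the method of \cite{SV} to diffusions in Hilbert spaces without an unbounded operator, and T.~Nakayama \cite{Na} described the support of mild solutions. The proofs in \cite{Na} and \cite{CM11} follow A.~Millet and M.~Sanz-Sol\'e \cite{MS}. They rest on a Wong--Zakai approximation and do not give \eqref{AC}. The theorems of \cite{CM11} assume some additional regularity of the solution. They were extended to locally monotone equations by T.~Ma and R.~Zhu \cite{MZ}, and to fully locally monotone ones, under hypotheses on the data only, by A.~Kumar, K.~Kinra and M.~T.~Mohan \cite{KKM}. As in \cite{CM11}, the approximation in \cite{KKM} keeps $n$ modes of the noise at the mesh $2^{-n}T$, and the components $\s_j$ of $\Xi$ are twice Fr\'echet differentiable, with adjoint derivatives which preserve $Dom(A^{1/2})$. We do not know of an earlier proof of \eqref{AC} for these models with infinite dimensional multiplicative noise.

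We prove \eqref{AC} for every trace class covariance, every $\xi\in H$ and every square integrable control (Theorem~\ref{th:AC}). The tube may be defined by any $L^p$ norm in time, or more generally by a solid convex set. We need one G\^ateaux derivative of the $\s_j$, a locally Lipschitz Stratonovich correction, and the Lipschitz continuity of $\Xi$ as an operator on some Hilbert space which carries $W$. One might hope to dispense with the last condition and to prove \eqref{AC} under the hypotheses of \cite{CM11} alone. This is impossible. The condition holds if $\sum_j\Lip(\s_j)<\infty$, while \eqref{AC} fails for an affine coefficient with $\sum_j\Lip(\s_j)^p<\infty$ for all $p>1$ (Theorem~\ref{th:sharp}). We also obtain a Wong--Zakai theorem with no relation between the number of modes and the mesh (Theorem~\ref{th:WZ}), and a support theorem which contains that of \cite{CM11} (Theorem~\ref{th:supp}). As in \cite{MS,CM11}, all the positive results come from one convergence theorem.

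The difficulty is that the conditioning couples infinitely many modes and confines them on different, random, time scales. We use the length of the current excursion of a mode as its time scale. The conditioned mode has a drift, in the sense of F\"ollmer \cite{Fo}, whose modulus is a supermartingale during each excursion. Together with the Brascamp--Lieb inequality \cite{BL}, this gives a bound for the drift which does not depend on the tube. We then split the stochastic integral over dyadic scales, as in the stochastic sewing lemma of K.~L\^e \cite{Le}, and compute conditional expectations by reflecting one mode at a zero. No L\'evy area appears. The reflections produce a diagonal term, which is summable because the covariance has a trace, and which converges to the Stratonovich correction.

Section~\ref{s2} describes the model. In Section~\ref{s3} we state the main results and reduce the positive ones to the convergence theorem. Section~\ref{s4} contains the estimates on the noise and Section~\ref{s5} those on time increments. The convergence theorem is proved in Section~\ref{s6}. The Appendix gives the counterexample and an application to the Navier--Stokes equations.

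\section{Description of the model}\label{s2}
\subsection{Deterministic part}
Let $A$ be a self-adjoint operator on a separable Hilbert space $(H,|\cdot|)$, bounded below by a positive constant. Put $V=Dom(A^{1/2})$ and $\|v\|=|A^{1/2}v|$, so that $V\subset H\subset V'$. These embeddings need not be compact. The following condition of \cite{CM10,CM11} is assumed throughout.

\medskip\noindent{\bf Condition (B).} {\it The map $B:V\times V\to V'$ is bilinear and satisfies $\langle B(u_1,u_2),u_3\rangle=-\langle B(u_1,u_3),u_2\rangle$. For some Banach space $\HH$ with $V\subset\HH\subset H$,
\[
\|v\|_\HH^2\le C|v|\,\|v\|,\qquad\|B(u_1,u_2)\|_{V'}\le C\|u_1\|_\HH\|u_2\|_\HH .
\]}

Write $B(u)=B(u,u)$. Then $\|B(u)\|_{V'}\le C|u|\,\|u\|$. If $w=u-v$, $|v|\le N$ and $|w|\le1$, Young's inequality gives, for any $\e>0$,
\begin{align}
|\langle B(u)-B(v),w\rangle|&\le\e\|w\|^2+C_{\e,N}\|v\|^2|w|^2,\label{B1}\\
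\|B(u)-B(v)\|_{V'}^2&\le C_N\big(\|w\|^2+\|v\|^2|w|^2\big).\label{B2}
\end{align}
The map $R:H\to H$ is Lipschitz and $\xi\in H$ is deterministic. We set $X=C([0,T];H)\cap L^2(0,T;V)$,
\[
\|u\|_{X(t)}^2=\sup_{s\le t}|u(s)|^2+\int_0^t\|u(s)\|^2ds,\qquad\|u\|_X=\|u\|_{X(T)}.
\]

\subsection{Noise}
Let $W=\sum_{j\ge1}\beta_jf_j$, where $f_j=q_j^{1/2}e_j$, $(e_j)$ is an orthonormal basis of $H$, $q_j>0$ and $\sum q_j<\infty$. The independent Brownian motions $\beta_j$ are the coordinates of $\Omega=C_0([0,T];\RR)^{\NN}$, which carries the product topology, the Wiener measure $\PP$ and the completed natural filtration $(\cF_t)$. Let $H_0$ be the Hilbert space with orthonormal basis $(f_j)$, and $L_Q$ the space of Hilbert--Schmidt operators from $H_0$ to $H$. The projection on the first $M$ modes is denoted by $\Pi_M$. For $\phi\in L^2(0,T;H_0)$ put $\bar\phi(t)=\int_0^t\phi\,ds$. We identify $W$ and $\bar\phi$ with their sequences of coordinates in the basis $(f_j)$.

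Let $h_k=2^{-k}T$ for $k\ge0$, and let $\cD_k$ be the partition of $[0,T]$ into intervals of length $h_k$. For $t\in[ih_k,(i+1)h_k[$ set
\[
\underline t_k=ih_k,\qquad s_k(t)=(\underline t_k-h_k)\vee0,\qquad
\dot{\tilde\beta}^k_j(t)=\frac{\beta_j(\underline t_k)-\beta_j(s_k(t))}{h_k}.
\]
The sequence $s_k(t)$ is nondecreasing in $k$, and $t-2h_k\le s_k(t)\le(t-h_k)\vee0$. The primitive $\tilde\beta_j^k$ vanishing at $0$ is the adapted polygonal approximation of $\beta_j$. Note that $\tilde\beta^0_j=0$.

Let $J\subset\NN$. A closed convex set $\cC\subset\Omega$ with $\PP(\cC)>0$ is a {\em solid tube over $J$} if
\[
\omega\in\cC,\quad|\omega'_j(t)|\le|\omega_j(t)|\ \text{ for all }j\in J,\ t\le T\qquad\Longrightarrow\qquad\omega'\in\cC .
\]
A sequence $\cC_n$ of such tubes {\em shrinks} if $\PP(\int_0^T|\beta_j|\,dt>\e\mid\cC_n)\to0$ for all $j\in J$ and $\e>0$. For instance, if $1\le p\le\infty$ and $\de_n\downarrow0$, the balls $\{\|W\|_{L^p(0,T;H)}\le\de_n\}$ are shrinking solid tubes over $\NN$.

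A probability is {\em regular over $J$} if its density with respect to $\PP$ is proportional to $e^{-\Psi}$, where $\Psi\ge0$ is a smooth convex function of finitely many variables $\beta_j(t_i)$, $j\in J$, which is even in each variable and has a bounded gradient.

\begin{lemma}\label{le:reg}
If $\cC$ is a solid tube over $J$, then $\PP(\,\cdot\mid\cC)$ is a limit in total variation of probabilities which are regular over $J$.
\end{lemma}
\begin{proof}
For a finite set $J'\subset J$ let $d(\omega)=\inf_{\omega'\in\cC}\max_{j\in J'}\sup_t|\omega_j(t)-\omega_j'(t)|$. This function is convex and Lipschitz. By solidity, $d(\omega)$ is the infimum of the $\e>0$ such that $((|\omega_j|-\e)^+1_{j\in J'})_j\in\cC$, so it is a nondecreasing function of $(|\omega_j|)_j$. Let $\Psi$ be $m$ times the value of $d$ at the linear interpolation of the numbers $|\beta_j(ih_k)|$. As a function of the variables $\beta_j(ih_k)$ it is convex, Lipschitz and even in each of them. Convolution with a product of even kernels keeps these properties and makes it smooth. Now remove the convolution, and let successively $k\to\infty$, $m\to\infty$ and $J'\uparrow J$. Since $\cC$ is closed, $e^{-\Psi}$ tends boundedly to $1_\cC$.
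\end{proof}

\subsection{Diffusion coefficients}
For $\Xi:H\to L_Q$ we write $\s_j(u)=\Xi(u)f_j$.

\medskip\noindent{\bf Condition (S).} {\it The map $\Xi:H\to L_Q$ is Lipschitz.}

\medskip\noindent{\bf Condition (D).} {\it Each $\s_j$ is G\^ateaux differentiable on $H$, and for all $j$, $N$ and $y\in H$,
\[
\lim_{\e\to0}\ \sup\big\{|D\s_j(u')y-D\s_j(u)y|\,:\ \|u\|\le N,\ |u'-u|\le\e\big\}=0 .
\]}

\noindent{\bf Condition (E$_J$).} {\it On the linear span of $(f_j)_{j\in J}$ there is a Hilbert norm $|\cdot|_E$ such that the numbers $\kappa_j=|f_j|_E^2$, $j\in J$, are summable and
\[
|\Xi(0)f|\le|f|_E,\qquad|(\Xi(u)-\Xi(v))f|\le|u-v|\,|f|_E .
\]}

We denote by $E$ the completion of this span, and write (E) for (E$_\NN$). Under (S), (D) and (E) the series
\begin{equation}\label{rho}
\ro(u)=\sum_{j\ge1}D\s_j(u)\s_j(u)
\end{equation}
converges absolutely, since its terms are bounded by $\kappa_j(1+|u|)$. Its partial sums are denoted by $\ro_M$. Drifts and correction terms will satisfy the next condition.

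\medskip\noindent{\bf Condition (R).} {\it The map $\cR:[0,T]\times H\to H$ is Borel, and for every $N$ there is $\ell_N\in L^2(0,T)$ such that, for $|u|,|v|\le N$,
\[
|\cR(t,u)|\le\ell_N(t),\qquad\|\cR(t,u)-\cR(t,v)\|_{V'}\le\ell_N(t)|u-v| .
\]}

\begin{remark}\label{re:cond}
Assume (S). Then (E$_J$) holds for every finite $J$. Condition (E) holds if $\Xi$ is Lipschitz from $H$ to $L(H,H)$, whatever the summable sequence $(q_j)$. It also holds if the numbers $L_j=\Lip(\s_j)$ are summable: for $f=\sum x_jf_j$ take
\[
|f|_E^2=|f|^2+|\Xi(0)f|^2+\Big(\sum_iL_i\Big)\sum_jL_jx_j^2 .
\]
Condition (D) holds if each $D\s_j$ is uniformly continuous on bounded sets. It also holds if $V\subset H$ is compact and the maps $u\mapsto D\s_j(u)y$ are continuous. Since $D\s_j$ is bounded, the limit in (D) is automatically uniform for $y$ in a compact set.
\end{remark}

\subsection{Basic problem}
We consider equations of the form
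\begin{equation}\label{gen}
dv+[Av+B(v)+\cR(t,v)]\,dt=\Gamma(v)\,dW,\qquad v(0)=\xi,
\end{equation}
where $\cR$ satisfies (R) and $\Gamma$ satisfies (S). A solution is an adapted process with paths in $X$ for which the equation holds in $V'$. It\^o's formula for $|v|^2$ applies to such processes \cite{KR}.

By \cite[Theorem~2.4]{CM10}, there is a unique solution if $\cR(t,u)=R_1(u)-\Xi(u)\phi(t)$, where $R_1:H\to H$ is Lipschitz, $\Xi$ satisfies (S) and $\phi\in L^2(0,T;H_0)$. In particular \eqref{U} is well posed. Truncation and the energy estimate extend this to maps $R_1$ of linear growth which are Lipschitz on bounded sets.

We denote by $v_\phi$ the solution in $X$, when there is one, of
\begin{equation}\label{vphi}
\partial_tv_\phi+Av_\phi+B(v_\phi)+R(v_\phi)+\tfrac12\ro(v_\phi)=\Xi(v_\phi)\phi,\qquad v_\phi(0)=\xi,
\end{equation}
and by $\cL$ the set of these solutions for $\phi\in L^2(0,T;H_0)$. If $\ro$ satisfies (R), uniqueness follows from \eqref{B1}. If (E) holds as well, $v_\phi$ exists for every $\phi$ in $L^2(0,T;H_0)$ or in $L^2(0,T;E)$. Indeed, the contraction principle in $L^2(V)\cap H^1(V')$ gives a local solution, and the energy estimate makes it global because $\ro$ has linear growth.

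We use a simple form of the stochastic Gronwall lemma (compare \cite{Sc}). The probability may depend on $n$.

\begin{lemma}\label{le:gr}
Let $Y_n\ge0$ be continuous and adapted, $\chi_n\ge0$ progressive, $\cM_n$ a continuous local martingale starting at $0$, and $\tau_n\le T$ a stopping time. Suppose that
\[
Y_n(t)\le\cE_n+\int_0^t\chi_nY_n\,ds+\cM_n(t),\qquad t\le\tau_n,
\]
where the random variables $\cE_n$ tend to $0$ in probability and $\int_0^{\tau_n}\chi_n\,ds$ is bounded in probability. Then $\sup_{t\le\tau_n}Y_n(t)\to0$ in probability.
\end{lemma}
\begin{proof}
Put $\bar Y=\e+\int_0^\cdot\chi_nY_n\,ds+\cM_n$. Stopped at $\tau_n\wedge\inf\{t:Y_n(t)>\bar Y(t)\}$, the process $\bar Y\exp(-\int_0^\cdot\chi_n\,ds)$ is a nonnegative supermartingale. Hence
\[
\PP\Big(\sup_{t\le\tau_n}Y_n(t)>\la\Big)\le\PP(\cE_n>\e)+\PP\Big(\int_0^{\tau_n}\chi_n\,ds>K\Big)+\frac{\e e^K}{\la}.
\]
Let $n\to\infty$, then $\e\to0$, then $K\to\infty$.
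\end{proof}

\begin{lemma}\label{le:stab}
Let $v$ have paths in $X$ and solve \eqref{gen} up to a stopping time $\vartheta\le T$. Let $v_M$ solve \eqref{gen} with coefficients $\cR_M,\Gamma_M$, where the $\Gamma_M$ have a common Lipschitz constant. Assume that, for every $N$,
\[
\int_0^T\Big(\sup_{|u|\le N}|\cR_M(t,u)-\cR(t,u)|+|\Gamma_M(v(t))-\Gamma(v(t))|_{L_Q}^2\Big)dt\to0\quad\text{a.s.}
\]
Then $\|v_M-v\|_{X(\vartheta)}\to0$ in probability.
\end{lemma}
\begin{proof}
Put $w=v_M-v$, and stop at $\vartheta$, or when $|v|$ reaches $N$, or when $\|w\|_{X(t)}$ reaches $1$. By It\^o's formula, \eqref{B1} and (R), Lemma~\ref{le:gr} applies to $|w(t)|^2+\int_0^t\|w\|^2ds$ with $\chi=C(1+\ell_{N+1}^2+\|v\|^2)$. Then let $N\to\infty$.
\end{proof}

\subsection{Approximate problem}\label{ss:schemes}
Fix $J\subset\NN$. Let $\Gamma$ and $\Xi$ satisfy (S) and (E$_J$), with a common norm $|\cdot|_E$, and let $\Xi$ satisfy (D). Put $\gamma_j(u)=\Gamma(u)f_j$ and
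\[
\fc(u)=\sum_{j\in J}D\s_j(u)\big[\gamma_j(u)+\tfrac12\s_j(u)\big].
\]
Under probabilities $\PP_n$ equivalent to $\PP$, we compare solutions, both starting at $\xi$, of
\begin{align}
du^n+[Au^n+B(u^n)+\cR(t,u^n)]\,dt&=\Gamma(u^n)\,dW+\Xi(u^n)\,dZ^n,\label{un}\\
dv+[Av+B(v)+\cR(t,v)+\fc(v)]\,dt&=\Gamma(v)\,dW .\label{v}
\end{align}
Here $Z^n=\sum_{j\in J}z^n_jf_j$ and $\PP_n$ are given by one of two schemes.

\medskip\noindent{\bf Scheme (C).} The probability $\PP_n$ is regular over $J$, $z_j^n=\beta_j$, and $\int_0^T|\beta_j|\,dt\to0$ in $\PP_n$-probability for each $j\in J$. Moreover $\gamma_j=0$ for $j\in J$, and $v$ is a function of $(\beta_j)_{j\notin J}$.

\medskip\noindent{\bf Scheme (W).} Here $\PP_n=\PP$ and $z_j^n=\beta_j-\tilde\beta_j^{k(n,j)}$, where the integers $k(n,j)\ge0$ satisfy
\begin{equation}\label{knj}
\sup_jk(n,j)<\infty\ \text{ for each }n,\qquad\lim_{n\to\infty}k(n,j)=\infty\ \text{ for each }j.
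\end{equation}

In both schemes the law of $v$ under $\PP_n$ does not depend on $n$.

\section{Main results}\label{s3}
Our main result is the approximate continuity of $U$ at every Cameron--Martin path.

\begin{theorem}\label{th:AC}
Let $\Xi$ satisfy {\rm(S)}, {\rm(D)} and {\rm(E)}, and let $\ro$ satisfy {\rm(R)}. Then for every $\phi\in L^2(0,T;H_0)$, every shrinking sequence $\cC_n$ of solid tubes over $\NN$ and every $\la>0$,
\[
\lim_{n\to\infty}\PP\big(\|U-v_\phi\|_X\ge\la\ \big|\ W-\bar\phi\in\cC_n\big)=0 .
\]
In particular \eqref{AC} holds, and it remains true if the supremum in time is replaced by any $L^p$ norm, $p\ge1$.
\end{theorem}

By Remark~\ref{re:cond}, (E) may be replaced by $\sum_j\Lip(\s_j)<\infty$. The exponent $1$ in this condition is optimal.

\begin{theorem}\label{th:sharp}
There is an equation \eqref{U} with $T=1$, $\xi=0$, $B=0$, $A^{-1}$ compact and $R$ bounded and Lipschitz, which has the following properties. The coefficients are $\s_j(u)=g_j+S_ju$, where the $S_j$ are self-adjoint and commute with $A$, and
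\[
\sum_j|g_j|^2<\infty,\qquad\sum_j|S_j|_{L(H,H)}^p<\infty\quad\text{for every }p>1.
\]
For some sequence $\de_n\downarrow0$,
\[
\lim_{n\to\infty}\PP\Big(\sup_{t\le1}|U(t)|\ge n\ \Big|\ \sup_{t\le1}|W(t)|\le\de_n\Big)=1 .
\]
\end{theorem}

This equation satisfies all the hypotheses of \cite[Theorem~3.2]{CM11}: its diffusion coefficient belongs to the class of \cite[Remark~2.2]{CM11}, and one can take $\HH=H$. It also satisfies all those of Theorem~\ref{th:AC} except (E).

\begin{theorem}\label{th:WZ}
Under the hypotheses of Theorem~\ref{th:AC}, let $k(n,j)$ satisfy \eqref{knj} and put $\phi_n=\sum_{j\ge1}\dot{\tilde\beta}_j^{k(n,j)}f_j$. Then $\|v_{\phi_n}-U\|_X\to0$ in probability. The support of the law of $U$ is the closure $\bar\cL$ of $\cL$ in $X$.
\end{theorem}

The choice $k(n,j)=n$ gives the polygonal approximation of the whole process $W$, and $k(n,j)=n1_{j\le n}$ gives the scheme of \cite{CM11}. Without (E), approximate continuity survives as an iterated limit.

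\begin{theorem}\label{th:supp}
Let $\Xi$ satisfy {\rm(S)} and {\rm(D)}. Assume that the series \eqref{rho} converges uniformly on bounded sets, and that $\ro$ and each $\ro_M$ are Lipschitz from bounded sets of $H$ to $H$. Then the support of the law of $U$ is $\bar\cL$, and for all $v_\phi\in\cL$ and $\la>0$,
\begin{equation}\label{iter}
\lim_{M\to\infty}\limsup_{\de\to0}\PP\Big(\|U-v_\phi\|_X\ge\la\ \Big|\ \sup_{t\le T}|\Pi_M(W-\bar\phi)(t)|\le\de\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~3.2]{CM11} imply those of Theorem~\ref{th:supp}. They do not imply (E), so Theorem~\ref{th:WZ} and \cite[Theorem~3.1]{CM11} apply to different classes of coefficients. Some restriction on the tubes in Theorem~\ref{th:AC} is unavoidable by \cite{Su}, but we do not claim that solidity is necessary. In particular H\"older balls are not covered.
\end{remark}

Theorem~\ref{th:sharp} is proved in the Appendix. The other three follow from the next statement, whose proof occupies Sections~\ref{s4}--\ref{s6}.

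\begin{theorem}\label{th:conv}
In the setting of Section~\ref{ss:schemes}, let $\cR$ and $\fc$ satisfy {\rm(R)}, and let $u^n$ and $v$ solve \eqref{un} and \eqref{v}. In both schemes, $\PP_n(\|u^n-v\|_X\ge\la)\to0$ for every $\la>0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:AC}]
Let $I=\int_0^T(\phi,dW)_{H_0}$ and $a=\int_0^T|\phi|_{H_0}^2dt$. A solid tube $\cC$ is symmetric, so $\EE(e^{-I}\mid\cC)\ge1$. Anderson's inequality \cite{Bo} states that a translation does not increase the centered Gaussian measure of a symmetric convex set. With the Cameron--Martin formula it gives
\[
\EE(e^{-2I}\mid\cC)=e^{2a}\,\PP(\cC+2\bar\phi)/\PP(\cC)\le e^{2a}.
\]
Hence, for any event $\mathcal A$,
\begin{equation}\label{shift}
\PP(\mathcal A\mid W-\bar\phi\in\cC)=\frac{\EE(1_{\mathcal A-\bar\phi}\,e^{-I}\mid\cC)}{\EE(e^{-I}\mid\cC)}\le e^{a}\,\PP(\mathcal A-\bar\phi\mid\cC)^{1/2}.
\end{equation}
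The process $u(\omega)=U(\omega+\bar\phi)$ solves \eqref{un} with $J=\NN$, $\Gamma=0$, $Z^n=W$ and $\cR(t,u)=R(u)-\Xi(u)\phi(t)$. For these data \eqref{v} is \eqref{vphi}. By Lemma~\ref{le:reg} choose a regular $\PP_n$ within $1/n$ of $\PP(\,\cdot\mid\cC_n)$ in total variation. Theorem~\ref{th:conv} gives $\PP(\|u-v_\phi\|_X\ge\la\mid\cC_n)\to0$, and we conclude by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:WZ}]
Use Scheme (W) with $J=\NN$, the pair $(\Xi,-\Xi)$ in place of $(\Gamma,\Xi)$, and $\cR=R+\frac12\ro$. Then $\fc=-\frac12\ro$, $u^n=v_{\phi_n}$ and $v=U$, which proves the convergence. For $k(n,j)=n1_{j\le n}$ we have $v_{\phi_n}\in\cL$, so $U\in\bar\cL$ a.s. The other inclusion follows from Theorem~\ref{th:AC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:supp}]
Let $J=\{1,\dots,M\}$, so that (E$_J$) holds. Let $v_M$ solve \eqref{gen} with the coefficients $R+\frac12\ro_M-\Xi\Pi_M\phi$ and $\Xi(1-\Pi_M)$. It exists because $\ro_M$ has linear growth, and it is independent of $\Pi_MW$. Repeat the proof of Theorem~\ref{th:AC} with the control $\Pi_M\phi$ and with $\Gamma=\Xi(1-\Pi_M)$. It shows that $\|U-v_M\|_X\to0$ as $\de\to0$ under the conditional probabilities in \eqref{iter}. By Lemma~\ref{le:stab}, $v_M\to v_\phi$ in probability. This proves \eqref{iter}, and hence $\bar\cL$ is contained in the support.

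Conversely, let $\ro^N$ be the composition of $\ro$ with the radial retraction onto the ball of radius $N$. Let $u_{M,n}$ solve \eqref{vphi} with $\ro^N$ in place of $\ro$ and with $\phi=\sum_{j\le M}\dot{\tilde\beta}^n_jf_j$. Apply Scheme (W) to the pair $(\Xi\Pi_M,-\Xi)$. As $n\to\infty$, $u_{M,n}$ converges to the solution $U_M$ of \eqref{gen} with the coefficients $R+\frac12(\ro^N-\ro_M)$ and $\Xi\Pi_M$. By Lemma~\ref{le:stab}, $U_M\to U$ up to the first time when $|U|\ge N$. Thus, given $\e\in\,]0,1[$, there are $M$ and $n$ such that
\[
\PP\big(\|u_{M,n}-U\|_X<\e,\ \sup|U|<N-1\big)\ge\PP(\sup|U|<N-1)-\e .
\]
On the event on the left $\sup|u_{M,n}|<N$, so that $u_{M,n}\in\cL$. Letting $\e\to0$ and $N\to\infty$ gives $U\in\bar\cL$ a.s.
\end{proof}

\section{Preliminary step in the proof of Theorem \ref{th:conv}}\label{s4}
We omit the index $n$ on processes. In Sections~\ref{s4}--\ref{s6}, $\EE$ is the expectation under $\PP_n$ and $\EE_s=\EE(\,\cdot\mid\cF_s)$. The norm $\|\cdot\|_p$ and convergence in measure refer to $dt\otimes\PP_n$ on $[0,T]\times\Omega$. Constants $C$ do not depend on $n$, on the mode $j$ or on dyadic indices.

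\begin{prop}\label{pr:noise}
There are progressive processes $b_j,\alpha_j,\eta_j$ and $k_j$, $j\in J$, where the level $k_j$ takes values in $\{0,1,\dots\}$, with the following properties.
\begin{enumerate}
\item[(a)] Under $\PP_n$, the processes $\bar\beta_j=z_j-\int_0^\cdot b_j\,dt$, $j\in J$, and $\beta_j$, $j\notin J$, are independent $(\cF_t)$-Brownian motions. In Scheme {\rm(W)}, $\bar\beta_j=\beta_j$.
\item[(b)] The change of $\beta_j$ into $-\beta_j$ preserves $\PP_n$, all the levels, and $z_i,b_i$ for $i\ne j$. It changes the signs of $z_j$ and $b_j$.
\item[(c)] Given $j,k,t$, put $s=s_k(t)$. There is a map of $\Omega$ which preserves $\PP_n$, the path up to time $s$ and the event $\{k_j(t)=k\}$. On this event it changes the sign of $b_j(t)$, subtracts $2\eta_j(t)f_j$ from $Z(t)$, and subtracts $2\alpha_j(t)\gamma_j(y)$ from $\Gamma(y)(W(t)-W(s))$ for every $\cF_s$-measurable $y$.
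\item[(d)] For all $p\ge1$, $\EE|z_j(t)-z_j(s)|^p\le C_p|t-s|^{p/2}$. Moreover
\[
\|h_{k_j}^{1/2}b_j\|_{5/2}+\|\alpha_jb_j\|_2+\|\eta_jb_j\|_2\le C .
\]
\item[(e)] For each $j$, as $n\to\infty$, the processes $h_{k_j},\alpha_j,\eta_j$ tend to $0$ in measure, and
\[
\sup_{t\le T}\Big(|z_j(t)|+\Big|\int_0^t(\alpha_jb_j+1)\,dr\Big|+\Big|\int_0^t(\eta_jb_j+\tfrac12)\,dr\Big|\Big)\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof for Scheme {\rm(W)}]
Take $k_j=k=k(n,j)$ and
\[
\alpha_j(t)=\beta_j(\underline t_k)-\beta_j(s_k(t)),\qquad b_j=-\frac{\alpha_j}{h_k},\qquad\eta_j(t)=\Big(1-\frac{t-\underline t_k}{h_k}\Big)\alpha_j(t).
\]
The map in (c) changes the signs of the increments of $\beta_j$ on $[s_k(t),\underline t_k]$. Part (d) consists of Gaussian moment bounds, and (e) follows from the continuity of $\beta_j$ and the law of large numbers for its squared increments.
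\end{proof}

\begin{proof}[Proof for Scheme {\rm(C)}]
{\it Step 1: the drift.} Fix $j$ and omit it from the notation. By the Clark--Ocone formula and Girsanov's theorem, (a) holds with the bounded drift
\[
b(t)=-\EE_t\sum_{t_i>t}\frac{\partial\Psi}{\partial\beta(t_i)} .
\]
This formula gives the assertions of (b) on the drifts. Since $\Psi$ is convex and even in each variable, $\partial\Psi/\partial\beta(t_i)=\nu_i\sgn\beta(t_i)$, where $\nu_i\ge0$ depends only on the absolute values of the variables.

Let $d_s$ be the first zero of $\beta$ in $[s,T]$, with $d_s=\infty$ if there is none, and let $\iota_s$ change the sign of $\beta$ after $d_s$. By the reflection principle $\iota_s$ preserves $\PP$, and hence $\PP_n$. It fixes the path up to time $s$ and maps each $\cF_t$ onto itself. Applying $\iota_t$, we see that the terms with $t_i\ge d_t$ do not contribute to $b(t)$. Therefore
\begin{equation}\label{c}
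b(t)=-c(t)\sgn\beta(t),\qquad c(t)=\EE_t\sum_{t<t_i<d_t}\nu_i\ge0,
\end{equation}
and $c(t)$ is invariant under every $\iota_s$.

Let $a(t)$ be the time elapsed since the last zero of $\beta$ in $[0,t]$. It is positive almost everywhere. The level at time $t$ is the integer $k$ with $h_{k+1}<a(t)\le h_k$. It depends only on $|\beta|$. Put $\eta=\beta$ and $\alpha=2\beta$. If the level is $k$, then $\beta$ vanishes somewhere in $[s_k(t),t]$, so $\iota_{s_k(t)}$ changes the signs of $\beta(t)$ and $b(t)$. Since $\gamma_j=0$, this proves (c).

\smallskip
{\it Step 2: moments of $\beta$.} We use the following inequality \cite[Theorem~5.1]{BL}. If a probability on $\RR^d$ has a log-concave density with respect to a Gaussian measure, then its centered absolute moments of order $p\ge1$ of any linear form are at most the Gaussian ones. This applies to the conditional law, given $\cF_s$, of the relevant increments after time $s$. Thus
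\begin{equation}\label{BL}
\EE_s\big|\beta(t)-\beta(t')-\EE_s[\beta(t)-\beta(t')]\big|^p\le C_p|t-t'|^{p/2},\qquad t,t'\ge s .
\end{equation}
For $s=0$ the mean vanishes by symmetry, which gives the first bound in (d).

The process $a$ has finite variation, and $da=dt$ on $\{\beta\ne0\}$. Apply It\^o's formula to $\beta^{10}(a+\e)^{-4}$. Since $\beta b\le0$,
\[
4\,\EE\int_0^T\Big(\frac{\beta^2}{a+\e}\Big)^5dt\le45\,\EE\int_0^T\Big(\frac{\beta^2}{a+\e}\Big)^4dt .
\]
By H\"older's inequality, and letting $\e\to0$,
\begin{equation}\label{betaa}
\|a^{-1/2}\beta\|_{10}\le C .
\end{equation}

{\it Step 3: moments of the drift.} Fix $s$. For $t\ge s$ put
\[
\hat c(t)=c(t)1_{t<d_s}=\EE_t\sum_{t<t_i<d_s}\nu_i,
\]
with $\hat c=0$ after $T$. This is a nonnegative supermartingale. We claim that for all $h>0$, with an absolute constant $C$,
\begin{equation}\label{key}
h^{1/4}\,\EE_s\int_{s+h}^{s+2h}\hat c(t)^{5/2}dt\le C\Big(1+h^{1/2}c(s)+\big(h^{-1/2}|\beta(s)|\big)^{5/2}\Big).
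\end{equation}
By Brownian scaling we may take $h=1$. Stopping $\beta$ at $d_s\wedge T$ gives $\int_s^\infty\EE_s\hat c(r)\,dr\le|\beta(s)|$. The integrand is nonincreasing, and the reflection $\iota_s$ shows that it equals $|\EE_sb(r)|$. Hence
\begin{equation}\label{meanb}
|\EE_sb(r)|\le2|\beta(s)|\qquad\text{for }r\ge s+\tfrac12 .
\end{equation}
Let $\la\ge2+8|\beta(s)|$, $\e=\la^{-7/4}\le\frac12$ and $y=\hat c\wedge\la$. For $t\in[s+1,s+2]$ with $t\le T$, put $K(t)=\int_{t-\e}^tb\,dr$. If $\hat c(t)>\la$, then $|K(t)|=\int_{t-\e}^t\hat c\,dr$, and so
\begin{equation}\label{alt}
|K(t)|\ge\frac{\e\la}2\qquad\text{or}\qquad\frac1\e\int_0^\e[y(t)-y(t-r)]\,dr\ge\frac\la2 .
\end{equation}
By \eqref{meanb}, the first alternative implies $|K(t)-\EE_sK(t)|\ge\e\la/4$. Since $K(t)$ is an increment of $\beta-\bar\beta$, inequality \eqref{BL} with $p=22$ bounds its conditional probability by $C(\e\la^2)^{-11}=C\la^{-11/4}$.

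For the second alternative, note that $y$ is a supermartingale with values in $[0,\la]$. If $y_i=y(r_i)$ with $s\le r_0<\dots<r_l$, then
\begin{align*}
\EE_s\sum_{i<l}(y_{i+1}-y_i)^2&=\EE_s\Big[y_l^2-y_0^2+2\sum_{i<l}y_i(y_i-\EE_{r_i}y_{i+1})\Big]\\
&\le\la\,\EE_sy_l+2\la\,\EE_s(y_0-y_l)\le2\la c(s).
\end{align*}
Integrating over the arithmetic progressions of step $r\le\e$, we get
\[
\EE_s\int_{s+1}^{s+2}[y(t)-y(t-r)]^2dt\le2r\la c(s).
\]
So the conditional probability of the second alternative in \eqref{alt}, integrated in $t$, is at most $4\e c(s)/\la$. Altogether,
\[
\EE_s\int_{s+1}^{s+2}1_{\hat c(t)>\la}\,dt\le C(1+c(s))\la^{-11/4}\qquad\text{for }\la\ge2+8|\beta(s)| .
\]
Integration against $\la^{3/2}d\la$ proves \eqref{key}.

In \eqref{key} we may take the $\cF_s$-measurable value $h=a(s)$. Take expectations and integrate in $s$. A given $t$ is counted on the left exactly when $s$ belongs to the same excursion and $a(t)/3\le a(s)\le a(t)/2$. With \eqref{betaa} this yields
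\[
\|a^{1/2}c\|_{5/2}^{5/2}\le C\big(1+\|a^{1/2}c\|_1\big).
\]
The left side is finite, so $\|a^{1/2}c\|_{5/2}\le C$. By \eqref{betaa} and H\"older's inequality, $\|\beta b\|_2\le C$. This completes the proof of (d).

\smallskip
{\it Step 4: limits.} The laws of $\beta$ are tight in $C([0,T])$ by (d), so the hypothesis of Scheme (C) implies $\sup|\beta|\to0$ in probability and $\|\beta\|_2\to0$. It\^o's formula gives
\[
\int_0^t(\beta b+\tfrac12)\,dr=\tfrac12\beta(t)^2-\int_0^t\beta\,d\bar\beta,
\]
and the right side tends to $0$ uniformly, in probability. By \eqref{c}, between $s$ and $d_s$ the process $|\beta|$ lies below a Brownian motion started at $|\beta(s)|$. Hence $\PP_n(a(t)>h)\le h^{-1/2}\EE|\beta(t-h)|$ for $t>h$, and $a\to0$ in measure. This proves (e).
\end{proof}

We now group the modes by their levels. Sums over $j$ run over $J$. Set
\begin{gather*}
b^k=\sum_{j:\,k_j=k}b_jf_j,\qquad b^{<k}=\sum_{l<k}b^l,\qquad\Theta=\Big(\sum_kh_k|b^k|_E^2\Big)^{1/2},\\
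\pi=\sum_j\kappa_j(|\alpha_j|+|\eta_j|)|b_j| .
\end{gather*}
Thus $|b^k|_E+|b^{<k}|_E\le Ch_k^{-1/2}\Theta$. Let $\Theta_M$ be defined like $\Theta$ with the modes $j>M$ only. Let $h_k^{1/2}O_k(t)$ be the oscillation of $Z$ in $E$ on $[s_k(t),\underline t_k+h_k]$. For each fixed $n$ we have
\begin{equation}\label{fixedn}
\Big\|\sum_k|b^k|_E\Big\|_2<\infty,
\end{equation}
because there are finitely many nonzero drifts in Scheme (C), all bounded, and finitely many levels in Scheme (W).

\begin{lemma}\label{le:Z}
We have $\|\Theta\|_{5/2}+\|\pi\|_2\le C$, $\|O_k\|_p\le C_p$ for all finite $p$, and $\|\Theta_M\|_2^2\le C\sum_{j>M}\kappa_j$. As $n\to\infty$, $\sup_t|Z(t)|_E\to0$ in probability, and $\|b^{<m}\|_2\to0$ for each fixed $m$.
\end{lemma}
\begin{proof}
The bound on $\pi$ is immediate from (d). If the joint law of Hilbert space valued variables $y_j$ is invariant under changes of signs, the Khintchine--Kahane and Minkowski inequalities give $\|\sum y_j\|_p^2\le C_p\sum\|y_j\|_p^2$ for $p\ge2$. By (b), this applies to the vectors of $\ell^2(E)$ which have the entry $h_{k_j}^{1/2}b_jf_j$ at the place $k_j$ and zeros elsewhere. This bounds $\Theta$ and $\Theta_M$.

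It also applies to $(z_j(t)-z_j(s))f_j$. Kolmogorov's chaining argument then bounds $O_k$, and gives $\EE\sup_t|\sum_{j>M}z_jf_j|_E^2\le C\sum_{j>M}\kappa_j$. With (e) we obtain $\sup|Z|_E\to0$. Finally, by (d), (e) and dominated convergence,
\[
\|b^{<m}\|_2^2\le Ch_m^{-1}\sum_j\kappa_j\|1_{k_j<m}\|_{10}^2\to0.\qedhere
\]
\end{proof}

\section{Time increments}\label{s5}
Put $w=u-v$, fix $N>|\xi|$ and let
\[
\tau=T\wedge\inf\{t:\ \|v\|_{X(t)}\ge N\ \text{ or }\ \|w\|_{X(t)}\ge1\}.
\]
From now on constants may depend on $N$. Up to time $\tau$ the pair $x=(u,v)\in H^2$ satisfies
\[
dx=F\,dt+\mathbf\Gamma(x)\,dW+\mathbf\Xi(x)\,dZ,\qquad\mathbf\Gamma(x)=(\Gamma(u),\Gamma(v)),\quad\mathbf\Xi(x)=(\Xi(u),0),
\]
where $F=(F^u,F^v)$ collects the drift terms of \eqref{un} and \eqref{v}. We set $x=0$ and $F=0$ after $\tau$. Then $x$ is adapted and left continuous, and by (B) and (R),
\begin{equation}\label{xF}
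\sup_t|x(t)|+\int_0^T\big(\|x\|^2+\|F\|_{V'}^2\big)dt\le C .
\end{equation}
In both schemes, integrals of $\Gamma$ against $W$ involve only $\PP_n$-Brownian motions.

Let $P_k$ be the spectral projection of $A$ on $[0,1/h_k]$. With $s=s_k(t)$, define a step approximation and an Euler approximation of $x$ by
\begin{align*}
\bar x_k(t)&=P_kx(s),\\
\hat x_k(t)&=\bar x_k(t)+P_k\big[\mathbf\Gamma(\bar x_k(t))(W(t)-W(s))+\mathbf\Xi(\bar x_k(t))(Z(t)-Z(s))\big].
\end{align*}
The Burkholder inequality and Lemma~\ref{le:Z} give
\begin{equation}\label{euler}
\|\hat x_k-\bar x_k\|_p\le C_ph_k^{1/2},\qquad p<\infty.
\end{equation}
For $t\le\tau$ we have $x-\hat x_k=y_k+I_k$, where
\begin{align*}
y_k(t)&=(1-P_k)x(t)+\int_s^tP_kF\,dr,\\
I_k(t)&=P_k\int_s^t[\mathbf\Gamma(x(r))-\mathbf\Gamma(\bar x_k(t))]\,dW(r)+P_k\int_s^t[\mathbf\Xi(x(r))-\mathbf\Xi(\bar x_k(t))]\,dZ(r).
\end{align*}
We set $y_k=I_k=0$ after $\tau$, and
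\[
S_m=\Big(\sum_{k\ge m}h_k^{-1}|y_k|^2\Big)^{1/2},\qquad\de_k=|x-\bar x_k|,\qquad\e_k=\|\de_k\|_{10}+\|\de_{k+1}\|_{10}+h_k^{1/2}.
\]
The spectral theorem gives $\sum_kh_k^{-1}|(1-P_k)x|^2\le2\|x\|^2$ and $\sum_kh_k|P_kF|^2\le2\|F\|_{V'}^2$. By Schwarz's inequality and Fubini's theorem, for every $t$,
\begin{equation}\label{S}
\int_0^tS_m^2\,dr\le C\sum_{k\ge m}\int_0^t\Big(\frac{|(1-P_k)x|^2}{h_k}+h_k|P_kF|^2\Big)dr\le C\int_0^t\big(\|x\|^2+\|F\|_{V'}^2\big)dr .
\end{equation}
Using \eqref{xF}, and $|P_kF|\le h_k^{-1/2}\|F\|_{V'}$ for the last bound, we obtain
\begin{equation}\label{y}
\|S_0\|_2\le C,\qquad\|y_k\|_2\le Ch_k^{1/2},\qquad|y_k|\le C .
\end{equation}

We shall show that $I_k$ is of smaller order than $h_k^{1/2}$. The tool is the following decomposition. In it we use the vectors
\[
\zeta_j=P_k\big[\alpha_j\mathbf\Gamma(\bar x_k)+\eta_j\mathbf\Xi(\bar x_k)\big]f_j\quad\text{with }k=k_j,
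\]
which satisfy $|\zeta_j|\le C\kappa_j^{1/2}(|\alpha_j|+|\eta_j|)$.

\begin{lemma}\label{le:dec}
Let $K$ be a separable Hilbert space and let $G:H^2\to L(E,K)$ be Lipschitz. Put
\[
\cT_k=\frac12\sum_{j:\,k_j=k}\big[G(\hat x_k)-G(\hat x_k-2\zeta_j)\big]f_j\,b_j,
\]
so that $\sum_k|\cT_k|\le C\pi$. For every $m\ge0$,
\begin{align}
\int_0^tG(x)\,dZ={}&\int_0^tG(\bar x_m)\,dZ+\int_0^t[G(x)-G(\bar x_m)]b^{<m}dr\nonumber\\
&+\sum_{k\ge m}\Big\{\int_0^t\big([G(x)-G(\hat x_k)]b^k+\cT_k\big)dr+\cM_k(t)\Big\}.\label{dec}
\end{align}
The series converges in probability, uniformly in $t$. The continuous processes $\cM_k$ start at $0$ and satisfy
\begin{equation}\label{M}
\sum_{\Lambda\in\cD_l}\EE(\osc_\Lambda\cM_k)^2\le C\e_k^2,\qquad0\le l\le k .
\end{equation}
\end{lemma}
\begin{proof}
Define
\begin{align*}
\cM_k(t)={}&\int_0^t[G(\bar x_{k+1})-G(\bar x_k)]\,(dZ-b^{<k+1}dr)\\
&+\int_0^t\big([G(\hat x_k)-G(\bar x_k)]b^k-\cT_k\big)dr .
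\end{align*}
Let $\Sigma_m$ be the sum of the first two terms on the right of \eqref{dec}. Then $\Sigma_{k+1}-\Sigma_k$ is the expression in braces. As $k\to\infty$, $\bar x_k\to x$ pointwise and boundedly. By \eqref{fixedn} and dominated convergence for ordinary and stochastic integrals, $\Sigma_k\to\int_0^\cdot G(x)\,dZ$. This proves \eqref{dec}.

The map in Proposition~\ref{pr:noise}(c) sends $\hat x_k(t)$ to $\hat x_k(t)-2\zeta_j(t)$ on the event $\{k_j(t)=k\}$. Hence, at time $t$, both
\[
b_j1_{k_j=k}\qquad\text{and}\qquad\big[G(\hat x_k)+G(\hat x_k-2\zeta_j)\big]f_j\,b_j1_{k_j=k}
\]
have conditional mean zero given $\cF_{s_k(t)}$. Summing over $j$, we see that the same is true of $b^k(t)$ and of the second integrand in $\cM_k$. In the first integral,
\[
dZ-b^{<k+1}dr=\sum_jf_j\,d\bar\beta_j+\sum_{l>k}b^l\,dr,
\]
and the coefficient at time $r$ is $\cF_{s_l(r)}$-measurable for all $l>k$. Therefore the increment of $\cM_k$ on $[ih_k,(i+1)h_k]$ has conditional mean zero given $\cF_{(i-1)h_k\vee0}$. The increments with $i$ even are thus martingale differences, and so are those with $i$ odd. By Doob's inequality it is enough to prove \eqref{M} for $l=k$.

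Let $\Lambda\in\cD_k$. The operator $G(\bar x_{k+1})-G(\bar x_k)$ is constant on each half of $\Lambda$, with norm at most $C(\de_k+\de_{k+1})$. Hence
\[
\osc_\Lambda\cM_k\le Ch_k^{-1/2}\int_\Lambda\big(\de_k+\de_{k+1}+|\hat x_k-\bar x_k|\big)(O_k+\Theta)\,dr+C\int_\Lambda\pi\,dr .
\]
Square this inequality, use Schwarz's inequality and sum over $\Lambda$. Since $\frac1{10}+\frac25=\frac12$, Lemma~\ref{le:Z} and \eqref{euler} give \eqref{M}.
\end{proof}

\begin{prop}\label{pr:inc}
For all $k\ge0$, $\|I_k\|_{5/3}\le Ch_k^{11/20}$ and $\e_k\le Ch_k^{1/20}$.
\end{prop}
\begin{proof}
Put
\[
\Upsilon=\sum_k(|y_k|+|I_k|)|b^k|_E,\qquad\cN=1+\|\Upsilon\|_1+\sup_kh_k^{-1/2}\|I_k\|_{5/3}.
\]
For fixed $n$, It\^o's isometry and \eqref{fixedn} give $\|I_k\|_2\le C_nh_k^{1/2}$, so $\cN$ is finite. We show that it is bounded in $n$.

The process $\de_k$ is bounded. It is at most $|y_k|+|I_k|+|\hat x_k-\bar x_k|$ before $\tau$, and it vanishes after $\tau+2h_k$. Thus $\|\de_k\|_1\le Ch_k^{1/2}\cN$, and
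\begin{equation}\label{eps}
\e_k\le Ch_k^{1/20}\cN^{1/10}.
\end{equation}

Let $s=s_k(t)$ and $\Delta_k(t)=|\bar x_k(t)-\bar x_k(s)|$. For $r\in[s,t]$ we have $|\bar x_k(r)-\bar x_k(t)|\le\Delta_k(t)$. If $t<h_k$, then $\Delta_k(t)=0$. Otherwise, for every $r$ in the second half of $[s,s+h_k[$,
\[
\Delta_k(t)=|P_k(\bar x_{k+1}(r)-\bar x_k(r))|\le\de_k(r)+\de_{k+1}(r).
\]
Hence $\|\Delta_k\|_{10}\le C\e_k$. By It\^o's isometry, the first integral in $I_k$ has norm $\|\cdot\|_2$ at most $Ch_k^{1/2}\e_k$.

To the second integral we apply \eqref{dec} between $s$ and $t$, with $G=\mathbf\Xi$ and $m=k$. For $t\le\tau$ its norm is at most a constant times
\[
h_k^{1/2}\Delta_k(t)O_k(t)+h_k^{-1/2}\int_s^t\de_k\Theta\,dr+\sum_{l\ge k}|\cM_l(t)-\cM_l(s)|+\int_s^t(\Upsilon+\pi)\,dr .
\]
The interval $[s,t]$ is covered by two intervals of $\cD_k$. By \eqref{M} and Lemma~\ref{le:Z}, the first three terms have norm $\|\cdot\|_2$ at most $Ch_k^{1/2}\sum_{l\ge k}\e_l$. In view of \eqref{eps}, we obtain
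\[
|I_k|\le I_k'+I_k'',\qquad\|I_k'\|_2\le Ch_k^{11/20}\cN^{1/10},\qquad\|I_k''\|_1\le Ch_k\cN,
\]
with nonnegative $I_k',I_k''$. On the other hand, \eqref{xF} and \eqref{y} give $|I_k|\le Q_k:=C+|\hat x_k-\bar x_k|$, where we take $C\ge1$. So $|I_k|\le I_k'+Q_k(I_k'')^{11/20}$. Since $\frac1{20}+\frac{11}{20}=\frac35$ and $\|Q_k\|_{20}\le C$,
\begin{equation}\label{Ik}
\|I_k\|_{5/3}\le C(h_k\cN)^{11/20}.
\end{equation}
It follows that
\[
\|\Upsilon\|_1\le\|S_0\|_2\|\Theta\|_2+\sum_kh_k^{-1/2}\|I_k\|_{5/3}\|\Theta\|_{5/2}\le C\cN^{11/20}.
\]
Thus $\cN\le C\cN^{11/20}$, and $\cN\le C$. Now \eqref{eps} and \eqref{Ik} give the result.
\end{proof}

\section{Proof of the convergence theorem}\label{s6}
In this section $o(1)$ denotes a process whose supremum in absolute value on $[0,\tau]$ tends to $0$ in $\PP_n$-probability. Since the law of $v$ does not depend on $n$, the path of $v$ stays in a fixed compact subset of $H$ outside an event of arbitrarily small probability. Hence, for each $j$,
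\begin{equation}\label{tail}
\sup_t\big(|(1-P_l)\s_j(v)|+|(1-P_l)\gamma_j(v)|\big)\to0\quad\text{as }l\to\infty,
\end{equation}
in probability and uniformly in $n$. Also, by \eqref{xF}, $\|u\|$ is bounded in measure on $\{t\le\tau\}$.

\subsection{Main splitting}
Choose $C_0$ such that $|x|+|y_k|\le C_0-1$ for all $k$. On the ball of radius $C_0$ of $H^2$ define
\[
G(u,v)f=(\Xi(u)f,\,u-v),\qquad f\in E,
\]
and extend $G$ by radial retraction to a Lipschitz map from $H^2$ to $L(E,\RR)$.

By Proposition~\ref{pr:noise}(e) and Lemma~\ref{le:Z}, we can choose $m=m(n)\to\infty$ so slowly that $2^m\sup|Z|_E\to0$ in probability, $\|b^{<m}\|_2\to0$, and $1_{k_j<m}\to0$ in measure for each $j$. Then the first two terms on the right of \eqref{dec} are $o(1)$. So is $\sum_{k\ge m}\cM_k$, by \eqref{M} with $l=0$ and Proposition~\ref{pr:inc}. Therefore, for $t\le\tau$,
\begin{equation}\label{split}
\int_0^t(\Xi(u)\,dZ,w)=\sum_{k\ge m}\int_0^t[G(x)-G(\hat x_k)]b^k\,dr+\sum_{k\ge m}\int_0^t\cT_k\,dr+o(1).
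\end{equation}

\subsection{Estimate of the remainder}
\begin{lemma}\label{le:rem}
For every $\e>0$ and $t\le\tau$,
\[
\sum_{k\ge m}\int_0^t\big|[G(x)-G(\hat x_k)]b^k\big|\,dr\le\e\int_0^t\|w\|^2dr+C_\e\int_0^t(\Theta^2+\|v\|^2)|w|^2dr+o(1).
\]
\end{lemma}
\begin{proof}
Write $y_k=(y_k^u,y_k^v)$ and $y_k^w=y_k^u-y_k^v$. We have $\hat x_k=x-y_k-I_k$ and
\[
[G(x)-G(x-y_k)]f=\big([\Xi(u)-\Xi(u-y^u_k)]f,\,w-y_k^w\big)+(\Xi(u)f,y_k^w).
\]
Consequently
\begin{equation}\label{four}
\big|[G(x)-G(\hat x_k)]b^k\big|\le C\big(|I_k|+|y_k|^2\big)|b^k|_E+\big|(\Xi(v)b^k,y_k^w)\big|+C|w|\,|y_k|\,|b^k|_E .
\end{equation}
We sum the three terms over $k\ge m$. By \eqref{y}, $\||y_k|^2\|_{5/3}\le Ch_k^{3/5}$. With Proposition~\ref{pr:inc}, the first sum has norm $\|\cdot\|_1$ at most $Ch_m^{1/20}$.

Let $l=\lfloor m/2\rfloor$. For any $M$ the second sum is at most
\[
CS_0\Theta_M+C\sum_{j\le M}h_{k_j}^{1/2}|b_j|\Big(|(1-P_l)\s_j(v)|\,S_0+\sum_{k\ge m}h_k^{-1/2}|P_ly_k|\Big).
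\]
Since $P_l(1-P_k)=0$ for $k\ge l$, we have $\|P_ly_k\|_2\le Ch_kh_l^{-1/2}$. So the norm $\|\cdot\|_1$ of the $j$-th term is at most
\[
C\|1_{t\le\tau}(1-P_l)\s_j(v)\|_{10}+C(h_m/h_l)^{1/2},
\]
which tends to $0$ by \eqref{tail}. By Lemma~\ref{le:Z}, $\|S_0\Theta_M\|_1\to0$ as $M\to\infty$, uniformly in $n$. Thus the integral of the second sum is $o(1)$.

The third sum is at most $C|w|S_m\Theta\le\e S_m^2+C_\e\Theta^2|w|^2$. It remains to prove that
\begin{equation}\label{Sm}
\int_0^tS_m^2\,dr\le C\int_0^t\big(\|w\|^2+\|v\|^2|w|^2\big)dr+o(1),\qquad t\le\tau.
\end{equation}
In the middle expression of \eqref{S} write $x=(v,v)+(w,0)$ and
\[
F=(F^v,F^v)-(Aw+B(u)-B(v),0)+(F',0),
\]
where $\int_0^\tau|F'|^2dr\le C$ by (R). The contribution of $v$ and $F^v$ is bounded by the corresponding one on $[0,T]$ without stopping. This is the tail of an a.s.\ convergent series whose law does not depend on $n$, so it is $o(1)$. The contribution of $F'$ is at most $Ch_m$. For the remaining part we use the second inequality in \eqref{S} and \eqref{B2}. This proves \eqref{Sm}.
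\end{proof}

\subsection{The correction term}
For $x=(u,v)$ and $j\in J$ define
\begin{align*}
Y_j'(x)&=(D\s_j(u)\gamma_j(v),u-v)+(\s_j(u),\gamma_j(u)-\gamma_j(v)),\\
Y_j''(x)&=(D\s_j(u)\s_j(v),u-v)+|\s_j(u)|^2 .
\end{align*}
Both functions are bounded by $C\kappa_j$ on the ball of radius $C_0$.

\begin{lemma}\label{le:corr}
For $t\le\tau$,
\[
\Big|\sum_{k\ge m}\int_0^t\cT_k\,dr+\sum_j\int_0^t\big(Y_j'+\tfrac12Y_j''\big)(x)\,dr\Big|\le C\int_0^t\pi|w|^2dr+o(1).
\]
\end{lemma}
\begin{proof}
We have $\sum_{k\ge m}\cT_k=\sum_j\cT^jb_j$, where
\[
\cT^j=\tfrac12\,1_{k_j\ge m}\big[G(\hat x_{k_j})-G(\hat x_{k_j}-2\zeta_j)\big]f_j .
\]
We first show that on $\{t\le\tau\}$
\begin{equation}\label{taylor}
\big|\cT^j-\alpha_jY_j'(x)-\eta_jY_j''(x)\big|\le\kappa_j(|\alpha_j|+|\eta_j|)\big(C|w|^2+\theta_j\big),
\end{equation}
where $0\le\theta_j\le C$ and $\theta_j\to0$ in measure for each $j$. The left side is at most $C\kappa_j(|\alpha_j|+|\eta_j|)$. So the bound on $\theta_j$ is automatic, and we may disregard sets whose measure tends to $0$.

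Fix $j$ and write $k=k_j$, $\hat x_k=(\hat u,\hat v)$ and $\zeta_j=(\zeta^u,\zeta^v)$. We may assume that $k\ge m$. By Proposition~\ref{pr:inc} and \eqref{euler}, $\sum_{l\ge m}\|\de_l+|\hat x_l-\bar x_l|\|_1\to0$. Hence $\bar x_k-x$ and $\hat x_k-x$ tend to $0$ in measure, as does $\zeta_j$. We may therefore assume that the retraction in $G$ is inactive, and then
\begin{equation}\label{Tj}
\cT^j=\tfrac12\big(\s_j(\hat u)-\s_j(\hat u-2\zeta^u),\,\hat u-\hat v\big)+\big(\s_j(\hat u-2\zeta^u),\,\zeta^u-\zeta^v\big).
\end{equation}
Let $\zeta^*=\alpha_j\gamma_j(v)+\eta_j\s_j(v)$. By (E$_J$) and \eqref{tail}, for some $\theta$ tending to $0$ in measure,
\begin{equation}\label{two}
|\zeta^u-\zeta^*|\le(|\alpha_j|+|\eta_j|)(\kappa_j^{1/2}|w|+\theta),\qquad|(1-P_k)\s_j(u)|\le\kappa_j^{1/2}|w|+\theta .
\end{equation}

Each replacement below produces an error of the form allowed in \eqref{taylor}. In the first term of \eqref{Tj}, replace $\hat u-\hat v$ by $w$ and, using \eqref{two}, $\zeta^u$ by $\zeta^*$. The result is
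\[
\int_0^1\big(D\s_j(\hat u-2\mu\zeta^*)\zeta^*,w\big)\,d\mu .
\]
Outside a set of small measure, $\|u\|$ is bounded and $\gamma_j(v),\s_j(v)$ lie in a compact set. So (D) allows us to replace this integral by $(D\s_j(u)\zeta^*,w)$. By Lipschitz continuity, the second term of \eqref{Tj} may be replaced by
\[
\big(\s_j(u),\,P_k\big[\alpha_j(\gamma_j(u)-\gamma_j(v))+\eta_j\s_j(u)\big]\big).
\]
Removing $P_k$ changes this by at most
\[
|\alpha_j|\,\kappa_j^{1/2}|w|\,|(1-P_k)\s_j(u)|+|\eta_j|\,|(1-P_k)\s_j(u)|^2,
\]
which is allowed by \eqref{two}. This proves \eqref{taylor}.

Multiply \eqref{taylor} by $|b_j|$, integrate and sum over $j$. By Proposition~\ref{pr:noise}(d) and dominated convergence, the terms containing $\theta_j$ add up to $o(1)$. The others give $C\int_0^t\pi|w|^2dr$.

It remains to replace $\alpha_jb_j$ by $-1$ and $\eta_jb_j$ by $-\frac12$. The $j$-th term has norm $\|\cdot\|_1$ at most $C\kappa_j$, so it suffices to treat a fixed $j$. For every $l$, the process $Y_j'(\bar x_l)$ is a bounded step process, and hence
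\begin{align*}
\sup_{t\le\tau}\Big|\int_0^tY_j'(x)(\alpha_jb_j+1)\,dr\Big|\le{}&\int_0^\tau|Y_j'(x)-Y_j'(\bar x_l)|\,|\alpha_jb_j+1|\,dr\\
&+C2^l\sup_{t\le T}\Big|\int_0^t(\alpha_jb_j+1)\,dr\Big| .
\end{align*}
For fixed $l$ the last term tends to $0$ by Proposition~\ref{pr:noise}(e). By Proposition~\ref{pr:inc} and (D), used as above, $1_{t\le\tau}[Y_j'(x)-Y_j'(\bar x_l)]\to0$ in measure as $l\to\infty$, uniformly in $n$. This difference is bounded and $\|\alpha_jb_j\|_2\le C$, so the expectation of the first term on the right is small for large $l$, uniformly in $n$. The same argument applies to $Y_j''(x)(\eta_jb_j+\frac12)$.
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{pr:noise}(a), It\^o's formula gives, for $t\le\tau$,
\begin{align*}
|w(t)|^2&+2\int_0^t\|w\|^2dr=-2\int_0^t\big\langle B(u)-B(v)+\cR(r,u)-\cR(r,v)-\fc(v),\,w\big\rangle dr\\
&+2\int_0^t(\Xi(u)\,dZ,w)+\cM(t)+\int_0^t|\Gamma(u)-\Gamma(v)|_{L_Q}^2dr\\
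&+\sum_{j\in J}\int_0^t\big[2(\s_j(u),\gamma_j(u)-\gamma_j(v))+|\s_j(u)|^2\big]dr,
\end{align*}
where $\cM=2\int_0^\cdot([\Gamma(u)-\Gamma(v)]\,dW,w)$ is a local martingale under $\PP_n$. Insert \eqref{split} and Lemmas~\ref{le:rem} and~\ref{le:corr}. The sum $-\sum_j(2Y_j'+Y_j'')$ cancels the last line and leaves
\[
-2\sum_j\big(D\s_j(u)[\gamma_j(v)+\tfrac12\s_j(v)],w\big)\le-2(\fc(u),w)+C|w|^2 .
\]
Now use \eqref{B1}, condition (S) for $\Gamma$, and condition (R) for $\cR+\fc$ with a function $\ell_{N+1}$. Taking $\e$ small, we obtain
\[
|w(t)|^2+\int_0^t\|w\|^2dr\le C\int_0^t\big(1+\ell_{N+1}^2+\|v\|^2+\Theta^2+\pi\big)|w|^2dr+\cM(t)+o(1)
\]
for $t\le\tau$. By Lemmas~\ref{le:Z} and~\ref{le:gr}, $\|w\|_{X(\tau)}\to0$ in probability. If $\|w\|_{X(\tau)}<1$ and $\|v\|_X<N$, then $\tau=T$. Therefore
\[
\limsup_{n\to\infty}\PP_n(\|w\|_X\ge\la)\le\PP(\|v\|_X\ge N).
\]
Letting $N\to\infty$ completes the proof of Theorem~\ref{th:conv}.\qed

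\section{Appendix}
\subsection{Proof of Theorem \ref{th:sharp}}
The idea is that the conditioning pushes each mode of a large block towards zero, so that the signs of the modes predict their next increments. The drift $R$ records these signs in a small component of the solution, which the noise then amplifies.

\smallskip\noindent{\it The equation.} Integers $N_n\ge2^n$ will be chosen below. When $n$ is fixed we write $N=N_n$ and $L=(\ln N)^2/N$. Let
\[
H=\bigoplus_{n\ge1}H_n,\qquad H_n=\RR^N\oplus\ell^2(\{-1,1\}^N),\qquad A=n\ \text{ on }H_n .
\]
Denote the component of $u$ in $H_n$ by $(x,y)$, with $y=(y_\epsilon)_{\epsilon\in\{-1,1\}^N}$. Split the modes into consecutive blocks of sizes $N_1,N_2,\dots$, and number those of the $n$-th block from $1$ to $N$. With $(\mathbf e_j)$ the canonical basis of $\RR^N$, the coefficients of this block are
\[
\s_j(u)=\big(N^{-1}\mathbf e_j,\ (-L\epsilon_jy_\epsilon)_\epsilon\big)\in H_n .
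\]
Then $\sum|g_j|^2=\sum_nN_n^{-1}$ and $\sum|S_j|^p=\sum_nN_n^{1-p}(\ln N_n)^{2p}$ are finite for $p>1$.

For $z\in\RR^N$ put
\[
\varphi_\epsilon(z)=\prod_{j\le N}\Big(\frac{1+\epsilon_j\tanh z_j}2\Big)^{1/2}.
\]
The numbers $\varphi_\epsilon(z)^2$ form a probability on $\{-1,1\}^N$ with mean $\tanh z=(\tanh z_j)_j$, and $|\partial_j\ln\varphi_\epsilon|\le1$. So $|\varphi(z)|=1$ and $\Lip(\varphi)\le\sqrt N$. Let the component of $R(u)$ in $H_n$ be $(0,-N^{-2}\varphi(Nx))$. Then $R$ is bounded and $1$-Lipschitz.

Let $\beta$ be the $\RR^N$-valued Brownian motion of the $n$-th block. The component of $U$ in $H_n$ is $(\zeta/N,y)$, where $d\zeta=-n\zeta\,dt+d\beta$, $\zeta(0)=0$, and
\begin{equation}\label{yeps}
y_\epsilon(t)=N^{-2}\int_0^t\varphi_\epsilon(\zeta(r))\,e^{-(n+NL^2/2)(t-r)-L\,\epsilon\cdot(\beta(t)-\beta(r))}\,dr .
\end{equation}

\smallskip\noindent{\it The covariance.} Put $\theta_n=1/(32n)$, $\de_0=1$ and $\de_n^2=2^{-n-5}\theta_n\de_{n-1}^2$. Take any orthonormal basis $(e_j)$ of $H$, and $q_j=\de_n^2/(\theta_nN_n)$ on the $n$-th block. The blocks after the $n$-th have total trace at most $\de_n^2/64$.

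Let $\cC_n=\{\sup_{t\le1}|W(t)|\le\de_n\}$. This event occurs if the parts of $W$ before, in and after the $n$-th block all stay below $\de_n/2$. For the first part this has a probability $p_n>0$ which depends only on $n$ and $N_1,\dots,N_{n-1}$. For the second it suffices that $\sup|\beta_j|\le\sqrt{\theta_n}/2$ for all $j\le N$, which has probability $e^{-KN}$ with $K=K(n)$. For the third the probability is at least $1/2$, by Doob's inequality. Thus
\begin{equation}\label{small}
\PP(\cC_n)\ge\tfrac12p_ne^{-KN}.
\end{equation}
On $\cC_n$ we have $\sup|\beta|^2\le\theta_nN$, hence $\sup|\zeta|^2\le4\theta_nN$. It\^o's formula for $\sum_j\ln\cosh\zeta_j$ gives, on $\cC_n$,
\begin{equation}\label{neg}
\int_0^1\tanh\zeta\cdot d\beta\le-\frac N2+(n+1)\sup|\zeta|^2\le-\frac N4 .
\end{equation}

\smallskip\noindent{\it Two exceptional events.} For an integer $M$ set
\[
D_j=\int_0^1\big[\tanh\zeta_j(\lfloor Mt\rfloor/M)-\tanh\zeta_j(t)\big]\,d\beta_j(t),\qquad j\le N.
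\]
Under $\PP$ these variables are independent, with a common law which does not depend on $N$. Their integrands are bounded by $2$ and tend to $0$ as $M\to\infty$. So we can fix $M=M(n)$ such that $\EE e^{8(K+2)D_1}\le e$. Then
\[
\PP\Big(\sum_jD_j>N/8\Big)\le e^{-(K+1)N}.
\]
If $N^4\ge M$, we also have
\[
\PP\Big(\max_{i<M}\max_{j\le N}\sup_{0\le r\le N^{-4}}|\beta_j(i/M+r)-\beta_j(i/M)|>1/N\Big)\le2MNe^{-N^2/2}.
\]
By \eqref{small}, the union of these two events has conditional probability at most $1/n$ given $\cC_n$, once $N$ is large enough.

\smallskip\noindent{\it Growth of the solution.} Consider a point of $\cC_n$ outside these events. By \eqref{neg}, there is an interval $[s,t]=[i/M,(i+1)/M]$ such that
\[
\tanh\zeta(s)\cdot(\beta(t)-\beta(s))\le-\frac N{8M}.
\]
For $r\in[s,s+N^{-4}]$, the $\ell^1$ norm of $\beta(r)-\beta(s)$ is at most $1$ and that of $\zeta(r)-\zeta(s)$ is at most $2$. For large $N$ we have $NL^2/2+L\le1$. Keeping only these values of $r$ in \eqref{yeps}, we get
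\[
y_\epsilon(t)\ge N^{-6}e^{-n-3}\varphi_\epsilon(\zeta(s))\,e^{-L\,\epsilon\cdot(\beta(t)-\beta(s))}.
\]
Take the scalar product with the unit vector $\varphi(\zeta(s))$ and apply Jensen's inequality:
\[
|U(t)|\ge N^{-6}e^{-n-3}\,e^{-L\tanh\zeta(s)\cdot(\beta(t)-\beta(s))}\ge N^{-6}e^{-n-3}\exp\frac{(\ln N)^2}{8M}.
\]
This exceeds $n$ for large $N$. All the requirements on $N_n$ involve only $n$ and $N_1,\dots,N_{n-1}$, so the $N_n$ can be chosen successively. We obtain $\PP(\sup|U|\ge n\mid\cC_n)\ge1-1/n$.\qed

\subsection{Examples of models}
Condition (B) is verified in \cite[Section~2.1]{CM10} for the models listed in the Introduction. For all of them, Theorems~\ref{th:AC} and~\ref{th:WZ} apply, with any trace class covariance, as soon as $\Xi:H\to L(H,H)$ has a bounded derivative which is Lipschitz on bounded sets.

They also apply to local nonlinear coefficients, which in general are not Fr\'echet differentiable on $H$. Consider the Navier--Stokes equations with Dirichlet conditions in a smooth bounded domain $\mathcal O\subset\RR^2$, and let $\mathcal P$ be the Leray projection. Let
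\[
\s_j(u)=\mathcal P[\psi_j\,g(u)],\qquad g\in C_b^2(\RR^2;\RR^2),\qquad\sum_j\|\psi_j\|_{H^s(\mathcal O)}^2<\infty\ \text{ for some }s>1 .
\]
Since $H^s\subset L^\infty$, conditions (S) and (E) hold, with $|f|_E^2=|f|^2+C\|\sum x_j\psi_j\|_{H^s}^2$ for $f=\sum x_jf_j$. The G\^ateaux derivative $D\s_j(u)y=\mathcal P[\psi_jg'(u)y]$ is continuous in $u$ for fixed $y$, and $V\subset H$ is compact. So (D) holds. Finally $\mathcal P$ is bounded on $L^4$, which gives $\|\s_j(u)\|_{L^4}\le C\|\psi_j\|_\infty$ and
\[
|(\ro(u)-\ro(v),y)|\le C\sum_j\|\psi_j\|_\infty^2\,|u-v|\,\|y\|_{L^4}\le C|u-v|\,\|y\|,\qquad y\in V.
\]
Hence $\ro$ satisfies (R), and both theorems hold for this equation.

\end{document}
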